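\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathcal F}
\newcommand{\Ar}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\OO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\so}{\mathbf s}
\newcommand{\ta}{\mathbf t}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}

\title{Lie groupoids for non-integrable twisted Dirac brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bursztyn, Crainic, Weinstein and Zhu proved that a twisted Dirac structure whose Lie algebroid is integrable is induced by a presymplectic groupoid. We remove the integrability assumption for two large classes of structures, by allowing the groupoid to have a larger, but still finite, dimension. Such an over-presymplectic groupoid exists for every algebraic twisted Dirac structure with algebraic leaves. It also exists for every smooth twisted Dirac structure in dimension at most three and every smooth twisted Poisson structure in dimension at most four; this follows from an exact criterion for the integrability of jet prolongations. Both dimension bounds are optimal, and the assumption on the leaves cannot be dropped. Finite generation of the monodromy is necessary for the existence of such a groupoid, and we show that it is not sufficient.
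\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Presymplectic groupoids are to twisted Dirac structures what symplectic groupoids are to Poisson structures. By the main theorem of Bursztyn, Crainic, Weinstein and Zhu \cite{BCWZ}, a twisted Dirac structure $L$ on $M$ is induced by a multiplicative 2-form on a Lie groupoid of dimension $2\dim M$, provided that the Lie algebroid of $L$ is integrable. This proviso already fails for Poisson structures on $\R^3$ \cite{CF2}. In this paper we study to what extent it can be removed without giving up finite-dimensional Lie groupoids.

The results of \cite{BCWZ} have been extended to forms of any degree \cite{AC,BC} and, as a van Est theorem, to higher Lie groupoids \cite{CdH}; these extensions start from a given groupoid. For non-integrable brackets, one usually replaces Lie groupoids by local groupoids \cite{CMS} or by stacks \cite{TZ}. A different possibility is indicated in \cite[Sec.~6.3]{BCWZ}. One keeps a Lie groupoid over $M$, with a multiplicative 2-form for which the target is a Dirac map, and only relaxes the condition on the dimension. The resulting objects are called over-presymplectic groupoids, and we say that $L$ is {\bf over-integrable} if it is induced by one of them. Known examples include Poisson submanifolds of integrable Poisson manifolds, and Poisson manifolds which are integrable as Jacobi manifolds \cite{BCWZ,CZ}.

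Over-integrability is an instance of the lifting problem of Androulidakis and Antonini \cite{AA}, which asks whether a given Lie algebroid is a quotient of an integrable one. They construct such lifts for transitive algebroids with abelian isotropy, under topological assumptions. This does not help here, since transitive Dirac structures are always integrable. One non-transitive lift, over the unit sphere of $\mathfrak{so}(4)^*$, has recently been analyzed by Angulo \cite{An}.

We prove that two classes of twisted Dirac structures are over-integrable, with no assumption on their monodromy or their singularities. The first consists of the algebraic structures with algebraic leaves, in any dimension. The second consists of the smooth structures whose regular leaves are open or at most two-dimensional. It contains all twisted Dirac structures in dimension $\le 3$ and all twisted Poisson structures in dimension $\le 4$. There are compact counterexamples one dimension higher, and there is a polynomial counterexample with transcendental leaves. We do not obtain a characterization of over-integrability in general, but we disprove the natural candidate, namely finite generation of the monodromy.

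Both existence results rest on the observation that the jet prolongation $J^kA$ of a Lie algebroid can be integrable when $A$ is not. In the algebraic case we first enlarge the isotropy by the second homology of the generic leaves, which is a version with parameters and singularities of the ``de Rham lift'' of \cite{AA}. We then take jets, to keep the periods away from zero near the singular leaves. This use of derivatives of periods is close in spirit to Schnell's use of $\mathcal D$-modules to construct N\'eron models \cite{Sch}. Throughout, we rely on the integrability criterion of Crainic and Fernandes \cite{CF1}.

\medskip
{\bf Outline of the paper:}
Section \ref{sec:basic} contains the definitions and the statements. In Section \ref{sec:small} we show that small monodromy elements of $J^kA$ give rise to local sections of the monodromy of $A$. Section \ref{sec:jets} deduces the criterion for jet prolongations and the low-dimensional case, and Section \ref{sec:alg} treats the algebraic case. Section \ref{sec:ex} contains examples, including those which show that the results are sharp.

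\section{Basic notions and the main results}\label{sec:basic}

\subsection{Twisted Dirac structures and variations of area}

Let $\phi$ be a closed 3-form on $M$. A {\bf $\phi$-twisted Dirac structure} is a maximal isotropic subbundle $L\subset TM\oplus T^*M$ which is involutive for the bracket
\[
[(X,\xi),(Y,\eta)]_\phi=\big([X,Y],\ \mathcal L_X\eta-i_Yd\xi+\phi(X,Y,\cdot)\big).
\]
It is a Lie algebroid whose anchor $\rho$ is the projection to $TM$. Each leaf $S$ carries a 2-form $\theta$ with $d\theta=-\phi|_S$.

A point is {\bf regular} if the dimension of the leaves is constant near it. The regular points form a dense open union of leaves. On this set the leaves define a foliation $\F$, and $\Ker\rho$ is the conormal bundle $\F^\circ$. We extend $\theta$ to a 2-form $\tilde\theta$ on the regular set and put
\[
c_L(X,Y)=(d\tilde\theta+\phi)(X,Y,\cdot)\in\F^\circ,\qquad X,Y\in\F .
\]

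Let $y$ be regular, and let $\sigma$ be a 2-sphere in its leaf $S$, based at $y$. Since $S^2$ is simply connected, $\sigma$ deforms to leafwise spheres $\sigma_{y'}$ based at the nearby points $y'$, uniquely up to leafwise homotopy. The {\bf twisted area} of $\sigma$ is the germ at $y$ of the function
\[
\Ar_\sigma(y')=\int_{\sigma_{y'}}\theta+\int_\Gamma\phi ,
\]
where $\Gamma$ is the 3-chain swept out by these spheres along a short path from $y$ to $y'$. By Stokes' theorem,
\begin{equation}\label{eq:dA}
d\Ar_\sigma(y')=\int_{\sigma_{y'}}c_L\ \in\ \F^\circ_{y'},
\end{equation}
where $\F^\circ$ is trivialized over the sphere by the Bott connection. The germs $d\Ar_\sigma$, for $[\sigma]\in\pi_2(S,y)$, form a group $\V_y$, the group of {\bf variations of area}. Their values at $y$ form the monodromy group of $L$ (see \cite{CF2} and \cite[Sec.~8.4]{BCWZ}).

\subsection{Over-presymplectic groupoids and lifts}

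As in \cite{BCWZ}, Lie groupoids are finite-dimensional, have connected source fibers, and need not be Hausdorff. Let $G$ be a Lie groupoid over $M$, with source $\so$ and target $\ta$, and let $\omega$ be a multiplicative 2-form with $d\omega=\so^*\phi-\ta^*\phi$. Following \cite[Def.~4.6]{BCWZ}, $(G,\omega)$ is a $\phi$-twisted {\bf over-presymplectic groupoid} if
\[
\dim\big(\Ker\omega_x\cap\Ker(d\so)_x\cap\Ker(d\ta)_x\big)=\dim G-2\dim M\quad\text{for all }x\in M .
\]
It is presymplectic when this number is zero. It {\bf induces} a unique $\phi$-twisted Dirac structure on $M$ for which $\ta$ is a forward Dirac map, and the structures so obtained are the {\bf over-integrable} ones.

A {\bf lift} of $L$ is a Lie algebroid $A$ over $M$ with a fiberwise surjective morphism $p:A\to L$ covering the identity. The following lemma rephrases results of \cite{BCWZ}.

\begin{lemma}\label{lem:lift}
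The Lie algebroid of an over-presymplectic groupoid inducing $L$ is a lift of $L$. Conversely, the source-simply connected groupoid of an integrable lift of $L$ is an over-presymplectic groupoid inducing $L$.
\end{lemma}

\begin{proof}
Write $\rho^*_\omega(\alpha)=i_\alpha\omega|_{TM}$. For an over-presymplectic groupoid, the map $(\rho,\rho^*_\omega):A\to L$ is a morphism by \cite[Prop.~3.5]{BCWZ}, and it is onto by \cite[Lemma~4.7]{BCWZ}.

Conversely, let $p=(\rho,\rho^*):A\to L$ be an integrable lift. The two conditions on $\rho^*$ in \cite[Thm.~2.5]{BCWZ} say that $p$ has isotropic image and preserves brackets. Hence $\rho^*=\rho^*_\omega$ for a unique multiplicative $\omega$ with $d\omega=\so^*\phi-\ta^*\phi$. At the units, the push-forward of the graph of $\omega$ by $\ta$ contains $p(A)=L$ \cite[Lemma~4.2]{BCWZ}, so it equals $L$. By \cite[Lemma~4.7]{BCWZ}, the groupoid is over-presymplectic and $\ta$ is a Dirac map.
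\end{proof}

The case $A=L$ is the integration theorem \cite[Thm.~2.4]{BCWZ}. Other canonical lifts are the {\bf jet prolongations} $J^kL$. For any Lie algebroid $A$, the bundle $J^kA$ of $k$-jets of sections is a Lie algebroid, with $[j^k\alpha,j^k\beta]=j^k[\alpha,\beta]$ and $\rho(j^k\alpha)=\rho(\alpha)$. For $k\ge1$ it has representations on $A$ and $TM$, given by
\[
j^k\alpha\cdot\beta=[\alpha,\beta],\qquad j^k\alpha\cdot X=[\rho(\alpha),X].
\]
We fix norms on all the vector bundles that occur.

\subsection{The main results}

Our first result determines when the canonical lifts are integrable.

\begin{theorem}\label{thm:jets}
Let $L$ be a twisted Dirac structure on $M$, and let $k\ge1$. The following are equivalent:
\begin{enumerate}
\item[(i)] $J^kL$ is integrable;
\item[(ii)] for each compact $K\subset M$ there is $\epsilon>0$ such that, for every regular $y\in K$ whose leaf has dimension at least $3$ and every $\nu\in\V_y$, either $j^k_y\nu=0$ or $|j^k_y\nu|\ge\epsilon$.
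\end{enumerate}
In this case $L$ is over-integrable.
\end{theorem}

Singular leaves and two-dimensional leaves play no role in (ii). This leads to an unconditional statement.

\begin{theorem}\label{thm:low}
Let $L$ be a twisted Dirac structure on an $n$-manifold, each of whose regular leaves is open or has dimension at most $2$. Then $L$ is induced by a canonical over-presymplectic groupoid of dimension $n^2+2n$. This applies to every twisted Dirac structure if $n\le3$, and to every twisted Poisson structure if $n\le4$.
\end{theorem}

Next, let $X$ be a smooth irreducible quasi-projective variety over $\R$. A twisted Dirac structure on $X$ is {\bf algebraic} if the form $\phi$ and the subbundle $L$ are. Let $r$ be the generic rank of the anchor. We say that $L$ has {\bf algebraic leaves} if there are $\dim X-r$ rational functions which are annihilated by $\rho(L)$ and whose differentials are generically independent.

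\begin{theorem}\label{thm:alg}
Every algebraic twisted Dirac structure with algebraic leaves is over-integrable on $M=X(\R)$.
\end{theorem}

For an over-integrable structure, all the groups $\V_y$ are finitely generated (Proposition \ref{prop:nec}). The last result shows that the preceding two theorems are sharp, and that this necessary condition is not sufficient. Here $\phi=0$.

\begin{theorem}\label{thm:sharp}
Each of the following classes contains a structure which is not over-integrable:
\begin{enumerate}
\item[(i)] regular Dirac structures on closed $n$-manifolds, for each $n\ge4$, and regular Poisson structures on closed $n$-manifolds, for each $n\ge5$;
\item[(ii)] polynomial Poisson structures on $\R^6$;
\item[(iii)] regular Poisson structures for which every $\V_y$ is generated by two elements.
\end{enumerate}
\end{theorem}

\section{Small monodromy}\label{sec:small}

Let $A$ be a Lie algebroid over $M$, with isotropy Lie algebras $\g_x$, and let $I=[0,1]$. A homotopy of $A$-paths is a morphism $a\,dt+b\,d\epsilon:T(I^2)\to A$ with $b(\epsilon,0)=b(\epsilon,1)=0$. Paths and homotopies may be taken to be smooth \cite[Sec.~1.3]{CF1}. We orient $I^2$ by $d\epsilon\wedge dt$.

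We call $v\in\g_x$ {\bf null} if there is a homotopy with $a(0,\cdot)=v$ and $a(1,\cdot)=0$. Its base map sends $\partial I^2$ to $x$ and lies in the leaf $S$ through $x$; we call it a {\bf sphere of} $v$. A statement holds for {\bf small} null vectors if it holds for those in some neighborhood of the zero section. We use the following facts from \cite{CF1}.

\begin{enumerate}
\item[(M1)] Let $G(\g_x)$ be the simply connected group of $\g_x$. There is a homomorphism $\partial:\pi_2(S,x)\to G(\g_x)$ such that $v$ is null, with a sphere in the class $[\sigma]$, if and only if $\exp v=\partial[\sigma]$. If $A=\mathrm{Lie}(G)$, then $\partial$ is, up to sign, the boundary map $\pi_2(S,x)\to\pi_1(G_x)\subset G(\g_x)$ of the principal bundle $\so^{-1}(x)\to S$ \cite[Sec.~3.2]{CF1}.
\item[(M2)] Small null vectors are central in $\g_x$, and act by zero in any given representation of $A$. Indeed, parallel transport is homotopy invariant \cite[Sec.~1.4]{CF1}, and an operator $R$ with $e^R=1$ and $\|R\|<2\pi$ is zero.
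\item[(M3)] $A$ is integrable if and only if its small null vectors are zero. In view of (M2), this is \cite[Thm.~4.1]{CF1}.
\end{enumerate}

Given a Lie algebroid $B$, a representation $(E,\nabla)$ and an $E$-valued 2-cocycle $c$, we write $B\oplus_cE$ for the extension with bracket
\[
[(\alpha,u),(\beta,w)]=\big([\alpha,\beta],\ \nabla_\alpha w-\nabla_\beta u+c(\alpha,\beta)\big).
\]
The next lemma is a variant of \cite[Lemma~3.6]{CF1}.

\begin{lemma}\label{lem:ext}
Let $h$ be a $B$-homotopy from a constant path $v\in B_x$ to zero, and assume that $v$ acts by zero on $E_x$. Then $h$ lifts to a homotopy in $B\oplus_cE$ from $(v,u)$ to zero if and only if $u=\int_{I^2}h^*c$, where $h^*E$ is trivialized by parallel transport.
\end{lemma}

\begin{proof}
By the assumption on $v$, the trivialization is the identity of $E_x$ along $\partial I^2$. A lift is thus an $E_x$-valued 1-form $\zeta$ with $d\zeta=-h^*c$, which restricts to $u\,dt$ on the side $\epsilon=0$ and to zero on the other sides. Such a form exists exactly when Stokes' formula holds for these data.
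\end{proof}

A {\bf null section} of $A$ is a smooth local section whose values are null and admit spheres $\sigma_y$ depending continuously on $y$.

\begin{corollary}\label{cor:area}
Let $\nu$ be a null section of a twisted Dirac structure $L$, with sphere $\sigma$ at a regular point $y$. Then the germ of $\nu$ at $y$ is $d\Ar_\sigma$.
\end{corollary}

\begin{proof}
By Cartan's formulas,
\[
[(X,i_X\tilde\theta),(Y,i_Y\tilde\theta)]_\phi=\big([X,Y],\ i_{[X,Y]}\tilde\theta+c_L(X,Y)\big).
\]
So $L\cong\F\oplus_{c_L}\F^\circ$ on the regular set, with the Bott connection on $\F^\circ$. Now use Lemma \ref{lem:ext} and \eqref{eq:dA}.
\end{proof}

The following proposition is our main tool. Its proof uses the period bounding lemma, which plays a similar role in \cite{CF1} and in Debord's paper \cite{Deb}.

\begin{proposition}\label{prop:def}
Let $k\ge0$, and let $v\in J^k_xA$ be a small null vector with sphere $\sigma$. Then $A$ has a null section $\nu$ near $x$, whose sphere at $x$ is homotopic to $\sigma$ in the leaf, and which satisfies
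\[
\tfrac12|v|\le|j^k_x\nu|\le2|v| .
\]
\end{proposition}

\begin{proof}
It suffices to work near the zero vector at a fixed point $x_0$. Choose coordinates and a frame of $A$ around $x_0$, and a compactly supported cutoff function equal to $1$ near $x_0$. For $v\in J^k_xA$, let $\alpha_v$ be the polynomial section of degree $\le k$ with $k$-jet $v$, multiplied by the cutoff. For $u\in A_y$, let $\beta_u$ be defined in the same way with $k=0$.

Let $\mathcal G$ be a local Lie groupoid integrating $A$ \cite[Sec.~5.1]{CF1}. We view sections of $A$ as right-invariant vector fields, and write $\exp(\alpha)(y)$ for the time-one flow of $\alpha$ starting at $1_y$. For a small neighborhood $U$ of $x_0$ and a small $\delta>0$, the map $e(u)=\exp(\beta_u)(y)$ is a diffeomorphism from $\{u\in A|_U:|u|<\delta\}$ onto an open set $\mathcal U\subset\mathcal G$. We choose $\delta$ so that the vector fields $\rho(\beta_u)$ have Lipschitz constant less than $2\pi$. By Yorke's theorem \cite{Yo}, their periodic orbits of period $1$ are then constant.

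The map $T(v)=j^k_x\big(e^{-1}\circ\exp(\alpha_v)\big)$ is smooth and fiber-preserving. It fixes the zero section, and its fiber derivative there is the identity. For $v$ close to zero we therefore have $\frac12|v|\le|T(v)|\le2|v|$, and the flow line of $\alpha_v$ from $1_x$ stays in $\mathcal U$ up to time $1$. We will find $\nu$ with $j^k_x\nu=T(v)$.

Let $a\,dt+b\,d\epsilon$ be a homotopy in $J^kA$ from $v$ to zero, with base $\sigma$. Using a partition of unity on $I^2$, choose a smooth, compactly supported family of sections $\xi_{\epsilon,t}$ of $A$ with
\[
j^k\xi_{\epsilon,t}(\sigma(\epsilon,t))=a(\epsilon,t),\qquad\xi_{0,t}=\alpha_v,\qquad\xi_{1,t}=0 .
\]
Let $\eta_{\epsilon,t}$ solve $\partial_t\eta-\partial_\epsilon\xi=[\eta,\xi]$ with $\eta_{\epsilon,0}=0$. Then $j^k\xi$ and $j^k\eta$ satisfy the same equation in $J^kA$, so $b=j^k\eta\circ\sigma$ by \cite[Prop.~1.3]{CF1}. In particular,
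\begin{equation}\label{eq:eta}
j^k_x\,\eta_{\epsilon,1}=0\quad\text{for all }\epsilon .
\end{equation}

For $y$ near $x$, let $t\mapsto\gamma_y(\epsilon,t)$ be the integral curve of $\rho(\xi_{\epsilon,t})$ starting at $y$. The equation for $\eta$ says that $\xi(\gamma_y)\,dt+\eta(\gamma_y)\,d\epsilon$ is a morphism $T(I^2)\to A$. It restricts to zero on the sides $t=0$ and $\epsilon=1$. Hence the concatenation $a_y$ of the two other sides is homotopic to zero, by a homotopy depending continuously on $y$.

The $A$-path $a_y$ lifts to the path in $\so^{-1}(y)$ which starts at $1_y$ and follows first $\alpha_v$ and then the $\epsilon$-dependent vector field $\eta_{\epsilon,1}$. The arrow $g=\exp(\alpha_v)(x)$ has target $x$. By \eqref{eq:eta}, the flow of $\eta_{\epsilon,1}$ is defined near $g$, and has the same $k$-jet at $g$ as the identity. So, for $y$ near $x$, the lifted path stays in $\mathcal U$ and ends at $e(\nu(y))$, where $\nu$ is a smooth section with $j^k_x\nu=T(v)$.

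Linear interpolation in the chart $e$ deforms the lifted path into the ray $t\mapsto e(t\nu(y))$, which is a flow line of $\beta_{\nu(y)}$. The $A$-path of this ray is thus homotopic to zero. Its base path is closed, hence constant by the choice of $\delta$. So this $A$-path is the constant path $\nu(y)$, and $\nu(y)$ is null. All these homotopies are continuous in $y$. For $y=x$ the interpolation takes place inside a ray of arrows with target $x$, so the resulting sphere is homotopic to $\sigma$.
\end{proof}

\section{Integrating jet prolongations}\label{sec:jets}

In this section we prove Theorems \ref{thm:jets} and \ref{thm:low}. Two-dimensional leaves cause no obstruction because the tangent bundle of $S^2$ is not trivial.

\begin{lemma}\label{lem:euler}
Let $A$ be a Lie algebroid and $k\ge1$. A small null vector of $J^kA$, at a point whose leaf has dimension at most $2$, is zero.
\end{lemma}

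\begin{proof}
Let $v$ be such a vector, at a point $x$ of the leaf $S$, and let $h$ be a homotopy from $v$ to zero with sphere $\sigma$. Along $S$, the representation of $J^kA$ on $TM$ preserves $TS$. So $h$ induces a flat connection on $\sigma^*TS$ over $I^2$. By (M2), $v$ acts by zero on $T_xM$, and a parallel frame is therefore constant along $\partial I^2$. Thus $\sigma^*TS$ is trivial over the sphere $I^2/\partial I^2$.

If $[\sigma]\ne0$, then $S$ is covered by $S^2$, and $\sigma$ lifts to a map of degree $d\neq0$. The Euler number of $\sigma^*TS$ is then $2d$, a contradiction. Hence $[\sigma]=0$, and $\exp v=1$ by (M1). The exponential map of a simply connected group is injective on the center of its Lie algebra, so $v=0$ by (M2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jets}]
Assume that (i) fails. By (M3), there are nonzero null vectors $v_n\in J^k_{y_n}L$ converging to a point of the zero section. Proposition \ref{prop:def}, applied to the algebroid $J^kL$ and to jets of order zero, allows us to move each $y_n$ slightly. So we may assume that the $y_n$ are regular. By Lemma \ref{lem:euler}, their leaves have dimension at least $3$ for large $n$. Applied now to $L$, the proposition gives null sections $\nu_n$ with $0<|j^k_{y_n}\nu_n|\le2|v_n|$. Their germs lie in $\V_{y_n}$ by Corollary \ref{cor:area}, so (ii) fails.

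For the converse, by (M3) it suffices to show that $2j^k_y(d\Ar_\sigma)$ is null in $J^kL$ whenever $y$ is regular, its leaf has dimension $r\ge3$, and $\sigma$ is a sphere in this leaf. Let $\tau$ represent $2[\sigma]$. Since $\pi_1(GL_r^+(\R))=\Z/2$, the bundle $\tau^*\F$ is trivial. Take a foliation chart $(\xi,w)\in\R^r\times\R^q$ centered at $y$, and a leafwise metric which is Euclidean near $y$ in this chart. Deform $\tau$ to leafwise spheres $\tau_w$ based at $(0,w)$. Choose a smooth frame $f_w(z):\R^r\to\F_{\tau_w(z)}$ which is the coordinate frame for $z\in\partial I^2$, and put
\[
\varphi_z(\xi,w)=\exp_{\tau_w(z)}\big(f_w(z)\xi\big),\qquad z\in I^2 .
\]
The $\varphi_z$ are local diffeomorphisms defined near $y$, equal to the identity for $z\in\partial I^2$. For each $y'$ near $y$, the map $z\mapsto\varphi_z(y')$ is a leafwise sphere deforming $\tau$.

Differentiating $\varphi_z$ along $\zeta\in T_zI^2$ gives a local section $X_\zeta$ of $\F$ near $\tau(z)$. These sections satisfy the Maurer--Cartan equation, so $h(\zeta)=j^k_{\tau(z)}X_\zeta$ is a homotopy in $J^k\F$ from zero to zero. On the regular set, $J^kL\cong J^k\F\oplus_{j^kc_L}J^k\F^\circ$. The Bott connection on $\F^\circ$ is the Lie derivative, so parallel transport in $J^k\F^\circ$ along $h$ is push-forward by $\varphi_z$. Together with \eqref{eq:dA}, this gives
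\[
\int_{I^2}h^*(j^kc_L)=j^k_y\int_{I^2}\varphi_z^*\big(c_L(X_{\partial_\epsilon},X_{\partial_t})\big)\,d\epsilon\,dt=j^k_y(d\Ar_\tau)=2j^k_y(d\Ar_\sigma).
\]
This vector is null by Lemma \ref{lem:ext}. The last assertion of the theorem follows from Lemma \ref{lem:lift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
On an open leaf, $\F^\circ=0$ and so $\V_y=0$. Hence condition (ii) of Theorem \ref{thm:jets} holds for $k=1$. The lift $J^1L$ has rank $n+n^2$, which gives the dimension of the groupoid. For the last assertion, recall that the leaves of a twisted Poisson structure have even dimension.
\end{proof}

\section{Constructing lifts in the algebraic case}\label{sec:alg}

In this section we prove Theorem \ref{thm:alg}. The integrable lift will be a jet prolongation of an abelian extension of $B=J^1L$.

We may assume that $M\neq\emptyset$. Then $X$ is irreducible over $\C$, and every nonempty Zariski open subset meets $M$ in a dense set. Any quasi-projective real variety has an affine open subset containing all its real points: take homogeneous equations $g_i$, of the same positive degree, for its complement in a projective closure, and remove the hypersurface $\sum g_i^2=0$. So we may also assume that $X$ is affine.

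\subsection{The generic leaves}

Let $q=\dim X-r$, and let $F=(f_1,\dots,f_q)$ be the given rational functions. Let $X_1\subset X$ be the Zariski open set on which $F$ is a submersion and $\rho$ has rank $r$. There $\rho(L)=\Ker dF$. For a nonzero real polynomial $\delta$, put
\[
Q=\{\delta\ne0\}\subset\mathbb A^q,\qquad U=X_1\cap F^{-1}(Q).
\]
For a suitable $\delta$, the following standard facts hold.
\begin{enumerate}
\item[(G1)] The map $F:U(\C)\to Q(\C)$ is a topological fiber bundle \cite[Cor.~5.1]{Ve}. The groups $H_2(U_z;\Z)/\text{torsion}$ of its fibers $U_z$ form a local system $H$ of finite rank $\mu$.
\item[(G2)] The relative de Rham cohomology $\HH^2(U,\Omega^\bullet_{U/Q})$ is a free $\OO(Q)$-module, with a basis $e_1,\dots,e_\mu$ which restricts to a basis of each $H^2(U_z;\C)$. As $\gamma$ runs through a local basis of $H$, the period vectors $P_\gamma=(\int_\gamma e_i)_{i}$ form a fundamental system of solutions of an algebraic connection with regular singularities. (See \cite[II.6.13, II.7.9]{De} and \cite[Thm.~14.1]{Ka}.)
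\end{enumerate}

\begin{lemma}\label{lem:s}
The set $Z=X\setminus U$ is the zero set of an invariant section $s$ of an algebraic representation $V$ of $B$. In particular, $U(\R)$ is a union of leaves.
\end{lemma}

\begin{proof}
Let $D$ be the sum of the polar divisors of the $f_i$. Write locally $f_i=g/h$ with $g,h$ coprime. If $Y=\rho(\alpha)$, then $Y(f_i)=0$ gives $Y(g)h=gY(h)$, so $h$ divides $Y(h)$. Hence $B$ acts, through its anchor, on the sheaves $\OO(mD)$ of rational functions. Put
\[
V=\Lambda^rL^*\otimes\Lambda^rTX\otimes\Lambda^qT^*X\otimes\OO(mD),\qquad
s=\delta(F)\,\Lambda^r\rho\otimes df_1\wedge\dots\wedge df_q .
\]
Each factor of $s$ is invariant. For large $m$, the section $s$ is regular and vanishes along $D$, and its zero set is $Z$.
\end{proof}

\subsection{Extending cocycles across the singular leaves}

Let $K_N^\bullet=\Lambda^\bullet B^*\otimes V^{\otimes N}$ be the complex of sheaves of algebraic cochains of $B$ with values in $V^{\otimes N}$. Since $s$ is invariant, tensoring with $s$ is a chain map $K^\bullet_N\to K^\bullet_{N+1}$. The anchor gives classes $\rho^*e_i\in\HH^2(U,K_0^\bullet)$.

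\begin{lemma}\label{lem:cocycle}
For large $N$, there are cocycles $c_i\in\Gamma(X,K^2_N)$ whose classes restrict over $U$ to $\rho^*e_i\otimes s^N$.
\end{lemma}

\begin{proof}
Let $\mathcal I\subset\OO(X)$ be the ideal of $Z$. Each element $\xi$ of the local cohomology module $H^j_Z(X,K^p_N)$ is annihilated by some power $\mathcal I^n$. Since $s^n\in\mathcal I^n\,\Gamma(V^{\otimes n})$, the image $\xi\otimes s^n$ of $\xi$ in
\[
H^j_Z(X,K^p_{N+n})=H^j_Z(X,K^p_N)\otimes_{\OO(X)}\Gamma(V^{\otimes n})
\]
is zero. Thus $\varinjlim_NH^j_Z(X,K^p_N)=0$ for all $j,p$. Direct limits are exact, so the hypercohomology spectral sequence gives $\varinjlim_N\HH^3_Z(X,K_N^\bullet)=0$. By the exact sequence
\[
\HH^2(X,K_N^\bullet)\longrightarrow\HH^2(U,K_N^\bullet)\longrightarrow\HH^3_Z(X,K_N^\bullet),
\]
the classes $\rho^*e_i\otimes s^N$ extend to $X$ for large $N$. As $X$ is affine, the extensions are represented by global cocycles.
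\end{proof}

Put $E=(V^{\otimes N})^{\oplus\mu}$ and $c=(c_1,\dots,c_\mu)$. Over $M$, the Lie algebroid
\[
A=B\oplus_cE
\]
is a lift of $L$. A leafwise sphere based at $y\in U(\R)$ lies in the complex fiber $U_{F(y)}$, and so has a class in $H_{F(y)}$.

\begin{lemma}\label{lem:periods}
There are a nonzero $g\in\OO(X)$ and a smooth fiberwise linear map $\Lambda:A\to\R^\mu$, defined over all of $M$, with the following property. Let $w$ be a small null vector of $A$ at $y\in U(\R)$, with a sphere of class $\gamma\in H_{F(y)}$. Then
\begin{enumerate}
\item[(i)] $\Lambda(w)=g(y)\,P_\gamma(F(y))$;
\item[(ii)] if $\gamma=0$, then $w=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U'\subset U$ be an affine open set containing $U(\R)$. On $U'$, the class $e_i$ is represented by a closed relative 2-form $\Omega_i$, and $c_i=\rho^*\Omega_i\otimes s^N+db_i$ for an algebraic 1-cochain $b_i$. The map $(v,u)\mapsto(v,u+b(v))$ identifies $A$, over $U(\R)$, with the extension defined by the cocycles $\rho^*\Omega_i\otimes s^N$.

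Write $w=(v,u)$, and let $\sigma$ be its sphere, which lies in $U(\R)$. The vector $v$ acts by zero on $E_y$ by (M2), and $s^N$ is parallel. So Lemma \ref{lem:ext} gives
\begin{equation}\label{eq:u}
u_i+b_i(v)=\Big(\int_\sigma\Omega_i\Big)s^N(y)=\Big(\int_\gamma e_i\Big)s^N(y).
\end{equation}
Choose an algebraic section $\lambda$ of $(V^{\otimes N})^*$ with $\lambda(s^N)\not\equiv0$, and a nonzero $g_0\in\OO(X)$ such that all $g_0b_i$ are regular on $X$. Then (i) holds with $\Lambda_i(v,u)=g_0\lambda(u_i+b_i(v))$ and $g=g_0\lambda(s^N)$.

For (ii), we first claim that a null vector of $L$ at a point of $U(\R)$ is zero if its sphere has class zero in $H$. Over the complex fiber $U_z$ through this point, the complexification of $L$ is an extension of $TU_z$ by the trivial bundle spanned by the sections $(0,df_j)$. These sections are central, because $[(Y,\xi),(0,df_j)]_\phi=(0,\mathcal L_Ydf_j)=0$. After a choice of smooth splitting, the underlying real Lie algebroid is $TU_z\oplus_\kappa\C^q$, where $\kappa$ is an ordinary closed $\C^q$-valued 2-form on $U_z$. It contains the restriction of $L$ to the real leaf as a subalgebroid. By Lemma \ref{lem:ext}, the null vector is the integral of $\kappa$ over its sphere, and the claim follows.

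Now let $\gamma=0$. Proposition \ref{prop:def}, applied to $v\in J^1L$, gives a null section $\nu$ of $L$ near $y$ with $|v|\le2|j^1_y\nu|$. By (G1), all its spheres have class zero. So $\nu=0$ by the claim, and $v=0$. Finally, $u=0$ by \eqref{eq:u}.
\end{proof}

\subsection{A lower bound for jets of periods}

The functions $g\cdot(P_\gamma\circ F)$ may tend to zero at points of $M$, so $A$ need not be integrable. We show that their jets of high order do not. We begin with one variable.

\begin{lemma}\label{lem:onevar}
Let $R$ be a square complex matrix. There are finitely many bounded functions $C_a$ on $\{0<|z|\le1,\ |\arg z|\le\pi\}$, with values in $\C[R]$, such that $\sum_aC_a(z)\,\partial_z^az^R=1$.
\end{lemma}

\begin{proof}
The spectral projections of $R$ lie in $\C[R]$, so we may assume that $R$ has a single eigenvalue $\lambda$. We have $\partial^a_zz^R=R_az^{R-a}$, where $R_a=R(R-1)\cdots(R-a+1)$.

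If $\lambda$ is not a nonnegative integer, choose $a\geq 0$ with $a>\operatorname{Re}\lambda$. The inverse $R_a^{-1}z^{a-R}$ of $\partial_z^az^R$ is then bounded.

If $\lambda=n$ is a nonnegative integer, then $R_n$ is invertible and $W=R-n$ is nilpotent. We have $R_n^{-1}\partial_z^nz^R=z^W$ and $R_n^{-1}\partial_z^{n+1}z^R=Wz^{W-1}$. Moreover,
\[
1=z^W-\Big(z\,\frac{1-z^{-W}}{W}\Big)\,Wz^{W-1}.
\]
The fraction is a polynomial in $W$ and $\log z$, so the expression in parentheses is bounded.
\end{proof}

\begin{lemma}\label{lem:bound}
There is an integer $k$ with the following property. For each compact $K\subset M$ there is $\epsilon>0$ such that
\[
\big|j^k_y\big(g\cdot(P_\gamma\circ F)\big)\big|\ge\epsilon
\]
for all $y\in K\cap U(\R)$ with $g(y)\neq0$ and all nonzero $\gamma\in H_{F(y)}$.
\end{lemma}

\begin{proof}
We work over $\C$. This is harmless, since at a real point the jet of a holomorphic function is determined by its jet along $M$. Put $U_1=U\cap\{g\ne0\}$ and $p_\gamma=g\cdot(P_\gamma\circ F)$. Regularity is preserved by pull-back and by algebraic changes of frame. So, by (G2), the $p_\gamma$ form a fundamental system of a regular connection on $U_1$.

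By Hironaka's theorem \cite{Hi}, there is a birational morphism $\pi$ from a smooth projective variety $Y$ to a projective closure of $X$, which is an isomorphism over $U_1$, and such that $Y\setminus U_1$ is a normal crossing divisor. Cover $Y$ by the interiors of finitely many closed unit polydiscs, in each of which this divisor is $\{z_1\cdots z_l=0\}$ for some $l\ge0$. Regularity means that, near such a polydisc, the fundamental matrix has the form
\[
\Psi(z)\,z_1^{R_1}\cdots z_l^{R_l},
\]
where the $R_i$ are commuting constant matrices, and $\Psi$ and $\Psi^{-1}$ are meromorphic with poles only on the divisor \cite[II.4, II.5]{De}. After adding a large integer to each $R_i$, we may assume that $\Psi^{-1}$ is holomorphic.

Use the branch $|\arg z_i|\le\pi$. For each point off the divisor and each nonzero $\gamma$ there is a nonzero $m\in\Z^\mu$ such that, near this point,
\[
\Psi^{-1}\cdot(p_\gamma\circ\pi)=z_1^{R_1}\cdots z_l^{R_l}\,m .
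\]
Since the $R_i$ commute, we can multiply the identities given by Lemma \ref{lem:onevar} for $R_1,\dots,R_l$. This expresses $m$ as a combination, with bounded coefficients, of the derivatives of the right-hand side up to some order $k$. We may take the same $k$ for all the polydiscs. As $\Psi^{-1}$ is holomorphic, we obtain
\[
1\le|m|\le\text{const}\cdot|j^k(p_\gamma\circ\pi)| .
\]
On the compact set $\pi^{-1}(K)$, the chain rule bounds $|j^k(p_\gamma\circ\pi)|$ by a constant multiple of $|j^kp_\gamma|\circ\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Let $k$ be as in Lemma \ref{lem:bound}. By Lemma \ref{lem:lift}, it suffices to show that the lift $J^kA$ of $L$ is integrable. Suppose not. By (M3) and Proposition \ref{prop:def}, there are null sections $w_n$ of $A$, and a convergent sequence of points $y_n$, such that $0<|j^k_{y_n}w_n|\to0$.

The germ of $w_n$ at $y_n$ is not zero. After moving $y_n$ slightly, we may therefore assume that $y_n\in U(\R)$, $g(y_n)\neq0$ and $w_n(y_n)\ne0$. Near $y_n$, the spheres of $w_n$ define a locally constant class $\gamma_n$ in $H$. For large $n$, Lemma \ref{lem:periods} shows that $\gamma_n\ne0$, and that
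\[
g\cdot(P_{\gamma_n}\circ F)=\Lambda\circ w_n\quad\text{near }y_n .
\]
Since $\Lambda$ is smooth over all of $M$, the $k$-jets of the right-hand side at $y_n$ tend to zero. This contradicts Lemma \ref{lem:bound}.
\end{proof}

\section{Examples}\label{sec:ex}

We first illustrate the existence theorems, and then prove Theorem \ref{thm:sharp}. We will use the fact that the real part of a holomorphic Poisson structure is a Poisson structure with the same leaves, whose symplectic forms are, up to a constant factor, the real parts of the holomorphic ones \cite{LSX}.

\subsection{Non-integrable structures which are over-integrable}

\begin{example}[Families of spheres]
Consider the Dirac structure on $S^2\times\R$ whose leaves $S^2\times\{t\}$ carry $a(t)$ times the area form. It is not integrable if $a$ is non-constant and has a critical point. By Theorem \ref{thm:low}, it is over-integrable for every smooth $a$, even if $a$ has flat zeros.
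\end{example}

\begin{example}[Jacobian structures]
Polynomials $a,f_1,\dots,f_{n-2}$ on $\C^n$ define a Poisson structure by
\[
\{g,h\}\,dz_1\wedge\dots\wedge dz_n=a\,dg\wedge dh\wedge df_1\wedge\dots\wedge df_{n-2}.
\]
Its real part has algebraic leaves, so it is over-integrable by Theorem \ref{thm:alg}.

For instance, take $a=1$ and $f=xy+z^5$ on $\C^3$. The leaf $f=c\ne0$ has symplectic form $\pm\,dx\wedge dz/x$. Over the segment joining two roots $z_1,z_2$ of $z^5=c$, the equation $|x|=|y|$ defines a sphere of complex area $\pm2\pi i(z_1-z_2)$. The resulting variations of area generate a group of rank $4$ inside the real plane of germs $\{\operatorname{Re}(\lambda\,dc^{1/5}):\lambda\in\C\}$. So neither $L$ nor any $J^kL$ is integrable, and the extension in Section \ref{sec:alg} is really needed.
\end{example}

\subsection{A necessary condition}

For transitive algebroids with abelian isotropy, the necessity of finite generation was shown in \cite[Sec.~1.4]{AA}, following an example of M\u{a}rcu\c{t}. We need a version for germs.

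\begin{proposition}\label{prop:nec}
Let $G$ be an over-presymplectic groupoid inducing $L$, and let $y$ be a regular point with leaf $S$. Then $d\Ar_\sigma=0$ for all $[\sigma]$ in the kernel of $\partial:\pi_2(S,y)\to\pi_1(G_y)$. In particular, $\V_y$ is a subquotient of $\pi_1(G_y)$, and is finitely generated.
\end{proposition}

\begin{proof}
Let $p:\mathrm{Lie}(G)\to L$ be the lift given by Lemma \ref{lem:lift}. If $\partial[\sigma]=1$, then by (M1) the zero vector of $\mathrm{Lie}(G)$ at $y$ is null with a sphere in $[\sigma]$. Proposition \ref{prop:def}, with $k=0$, extends it to a null section $\nu$, which vanishes near $y$ by (M3). By Corollary \ref{cor:area}, $d\Ar_\sigma=p\circ\nu=0$. Finally, the fundamental group of a Lie group is finitely generated and abelian.
\end{proof}

\begin{example}[Proof of Theorem \ref{thm:sharp}(ii)]
Let $\kappa=\log2/(2\pi i)$. On $\C^3$, with coordinates $x,y,w$, put $z=1+xy$ and
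\[
\{x,y\}=wz,\qquad\{x,w\}=\kappa xw^2,\qquad\{y,w\}=-\kappa yw^2 .
\]
Where $wz\ne0$, each branch of $wz^{-\kappa}$ is a Casimir function. In dimension three this implies the Jacobi identity. The leaves in this region are the images of the connected surface $\{(x,y,\zeta):1+xy=e^\zeta\}$ under $w=ce^{\kappa\zeta}$, and $c\in\C^*$ is a local transverse coordinate. Up to sign, the symplectic form is
\[
\frac{dx\wedge dy}{wz}=c^{-1}e^{-\kappa\zeta}\,\frac{dx}{x}\wedge d\zeta .
\]
For $n\in\Z$, the conditions $|x|=|y|$ and $\zeta\in2\pi i\,[n,n+1]$ define a sphere of complex area $\pm\pi i\,2^{-n}/(\kappa c)$. So, for the real part of this structure, the group of variations of area contains a copy of $\Z[1/2]$. It is not finitely generated, and Proposition \ref{prop:nec} applies.
\end{example}

\subsection{Suspensions}

Let $(\Sigma,\omega_0)$ be either the connected sum $T^3\#(S^1\times S^2)$ with $\omega_0=0$, or the symplectic blow-up of $T^4$ in a small ball. Let $\sigma$ be a sphere $\mathrm{pt}\times S^2$ in the first case, and the exceptional sphere in the second. Fix a base point $b$ on $\sigma$.

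There is a closed 2-form $\beta$, supported in the part attached to the torus, with $\int_\sigma\beta=1$. Indeed, up to sign we can take a Thom form of $S^1\times\mathrm{pt}$, respectively of $\sigma$. There is also a closed 1-form $\alpha$ with integer periods, supported away from this part, and an embedded loop $\ell$ at $b$ with $\int_\ell\alpha=1$.

Let $T$ be a manifold with a function $a$ and a complete vector field $Y$, whose time-one flow we denote by $\Phi$. On $\Sigma\times T$, put
\[
\F=\{(\xi,\alpha(\xi)Y):\xi\in T\Sigma\},\qquad\theta=(\omega_0+a\beta)|_\F .
\]
Then $\F$ is a foliation whose leaves cover $\Sigma$. Along the leaves we have $d\theta=Y(a)\,\alpha\wedge\beta=0$, so we obtain a regular Dirac structure. In the blow-up case, it is Poisson wherever $|a|$ is small.

At $(b,t)$, the lift of the translate of $\sigma$ by $\ell^m$ has area $\text{const}+a(\Phi^mt)$. Hence
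\begin{equation}\label{eq:susp}
\V_{(b,t)}\ \supset\ \sum_{m\in\Z}\Z\,d(a\circ\Phi^m).
\end{equation}
Equality holds for the blow-up, whose second homotopy group is generated by the $\pi_1$-translates of $\sigma$.

\begin{example}[Proof of Theorem \ref{thm:sharp}(i)]
Take $T=\R/2\pi\Z$, $Y=\tau\partial_t$ with $\cos\tau=1/3$, and $a=\epsilon\sin t$ with $\epsilon>0$ small. We obtain a Dirac structure on a closed 4-manifold and a Poisson structure on a closed 5-manifold. At $t=0$, the generators in \eqref{eq:susp} take the values $\epsilon\cos(m\tau)\,dt$. For $m\geq1$, the $m$-th Chebyshev polynomial has integer coefficients and leading coefficient $2^{m-1}$, so $\cos(m\tau)$ is a rational number with denominator exactly $3^m$. Thus $\V_{(b,0)}$ is not finitely generated, and Proposition \ref{prop:nec} applies. Products with tori carrying the zero Poisson structure give examples in all higher dimensions.
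\end{example}

The last example uses a second obstruction, which comes from the growth of the holonomy.

\begin{lemma}\label{lem:eigen}
Let $\psi$ be an automorphism of a connected Lie group $K$. Each eigenvalue of $\psi$ on $\pi_1(K)\otimes\C$ is a root of unity or an eigenvalue of $d\psi$.
\end{lemma}

\begin{proof}
Filter $K$ by its radical and the closures of the derived subgroups of the radical. By the exact homotopy sequences, it suffices to treat the successive quotients, which are semisimple or abelian. In the first case some power of $\psi$ is inner, and acts trivially on $\pi_1$. In the second case $\pi_1$ is a discrete subgroup of the Lie algebra.
\end{proof}

\begin{example}[Proof of Theorem \ref{thm:sharp}(iii)]
Let $\Sigma$ be the blow-up, and let $\lambda=(1+\sqrt5)/2$, which is a unit of the ring $\Z[\lambda]\cong\Z^2$. Take $T=\R^2$ and $Y=(\log\lambda)\,t\partial_t$, so that $\Phi(t,u)=(\lambda t,u)$. Put
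\[
a(t,u)=\sum_{n\ge1}\chi_n(u)\,t^n,
\]
where $\chi_n\neq0$ has compact support in $(\frac1{n+1},\frac1n)$ and $\|\chi_n\|_{C^n}\le1/n!$. This function is smooth. Let $\Sigma_0$ be a tubular neighborhood of $\ell$. Let $M$ be the open set of points $(x,t,u)$ at which $\theta$ is nondegenerate, and for which $u\ne0$ or $x\in\Sigma_0$. It is a regular Poisson manifold.

The leaves in $\{u=0\}$ cover $\Sigma_0$, so they are aspherical, and $\V_y=0$ there. Near any other value of $u$, at most one $\chi_n$ is nonzero. By the equality in \eqref{eq:susp}, $\V_y$ is then isomorphic to a subgroup of $\Z[\lambda]\cdot d(\chi_nt^n)$. So every $\V_y$ is generated by two elements.

Suppose that $G$ is an over-presymplectic groupoid inducing this structure. Using a splitting of the anchor $\mathrm{Lie}(G)\to\F$, lift the loops $\ell\times\{(0,u)\}$ to the source fibers. This gives isotropy elements $g_u$ at the points $(b,0,u)$, depending smoothly on $u\in\R$. The isotropy Lie algebras form a vector bundle, so the eigenvalues of $\Ad(g_u)^{\pm1}$ are bounded for $|u|\le1$.

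Now choose $u_n$ with $\chi_n(u_n)\ne0$, and let $y=(b,0,u_n)$. The leaf through $y$ is $\Sigma$, the group $\V_y$ is nonzero, and $\ell$ acts on it as multiplication by $\lambda^{\pm n}$. The boundary map $\partial$ intertwines the action of $\ell$ on $\pi_2(\Sigma)$ with conjugation by $g_{u_n}^{\pm1}$ on $\pi_1(G_y)$. By Proposition \ref{prop:nec} and Lemma \ref{lem:eigen}, $\lambda^n$ is an eigenvalue of $\Ad(g_{u_n})$ or of its inverse. For large $n$ this is a contradiction.
\end{example}

\end{document}
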